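\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Disproof of a Conjecture on Identification in Hamming Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013, Goddard and Wash conjectured that a smallest identifying code in the
Hamming graph $K_q^3$ has $q^2$ codewords. In 2018, Junnila, Laihonen and
Lehtil\"a refuted this by proving that $\gamma^{ID}(K_q^3)\leq q^2-q/4$ for
$q=4^t$, $t\geq1$. Their construction is recursive and rests on two small
codes, which are verified vertex by vertex. In this article, we give a short
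direct proof of their theorem. We start from the code $x+y+z=0$ over $\F_q$
and, in $q/4$ places, exchange four codewords for three. Neither induction nor
exhaustive verification is needed. In addition, we shorten the proof of their
lower bound $q^2-\frac32q$ and sharpen that bound to $q^2-\frac65q$.
\end{abstract}

\section{Introduction}

Suppose that sensors are placed at some nodes of a network, and that a sensor
raises an alarm when there is a fault at its own node or at an adjacent one. We
would like the alarms to reveal the faulty node, using as few sensors as
possible. Karpovsky, Chakrabarty and Levitin~\cite{kcl} introduced identifying
codes as a model for this problem.

Let $G=(V,E)$ be a finite simple graph, and let $N[u]$ consist of the vertex $u$
and its neighbours. A \emph{code} is a nonempty set $C\subseteq V$, its members
are \emph{codewords}, and the \emph{$I$-set} of $u\in V$ is
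\[
I(u)=N[u]\cap C .
\]

\begin{definition}
A code is \emph{identifying} in $G$ if the sets $I(u)$, $u\in V$, are nonempty
and pairwise distinct. We write $\gamma^{ID}(G)$ for the least cardinality of
such a code.
\end{definition}

The vertices of the \emph{Hamming graph} $K_q^3$ are the words of length three
over an alphabet of size $q$. The distance between two words is the number of
coordinates in which they differ, and words at distance one are adjacent.
Goddard and Wash~\cite{GW} proved that
$q^2-q\sqrt q\leq\gamma^{ID}(K_q^3)\leq q^2$. Their upper bound comes from the
code $x+y+z\equiv0\pmod q$, which they expected to be optimal.

\begin{conjecture}[\cite{GW}]\label{conj}
The equality $\gamma^{ID}(K_q^3)=q^2$ holds for every $q\geq1$.
\end{conjecture}

Junnila, Laihonen and Lehtil\"a~\cite{JLL} disproved the conjecture with the
following theorem. They also raised the lower bound to $q^2-\frac32q$.

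\begin{theorem}[\cite{JLL}]\label{main}
If $q=4^t$ for a positive integer $t$, then
\[
\gamma^{ID}(K_q^3)\leq q^2-\frac q4 .
\]
\end{theorem}

The proof in~\cite{JLL} begins with two codes in $K_4^3$, of sizes $15$ and
$12$, each verified by a table of all its $64$ $I$-sets. A product operation
combines these with the code of Goddard and Wash, and the result is shown to be
identifying by induction on $t$ and a case analysis. The same bounds are quoted
in the recent paper~\cite{JLL2}, and we are not aware of another proof of them.

In Section~\ref{SecConstruction}, we prove Theorem~\ref{main} with a different
code, defined in one step for all $t$. Two ideas come from the earlier work. The
use of a zero-sum code is from~\cite{GW}. Saving one codeword in each of $q/4$
distant copies of $K_4^3$ is what the recursion of~\cite{JLL} does when it is
unfolded. What is new is that the saving comes from a small exchange inside a
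single linear code of characteristic two. We compute the neighbours of nine
words, and one argument then handles the rest of the graph, both inside and
outside the copies of $K_4^3$. Section~\ref{SecLower}, which is not needed for
Theorem~\ref{main}, treats the lower bound. No outside results on identifying
codes are used.

\section{A construction for identification in $K_q^3$}\label{SecConstruction}

We begin with a basic property of Hamming graphs, which is also used
in~\cite{JLL}.

\begin{observation}\label{rectangle}
Let $p$ and $p'$ be words at distance two. A word of $N[p]\cap N[p']$ arises
from $p$ by changing one of the two differing coordinates to its value in $p'$.
Hence, $N[p]\cap N[p']$ consists of two words $u$ and $v$. These are again at
distance two, and so $N[u]\cap N[v]=\{p,p'\}$.
\end{observation}

In this section, $q=4^t$ with $t\geq 1$, and the alphabet is the field $\F_q$.
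It has characteristic two and contains the subfield $\F_4=\{0,a,b,c\}$, in which
$a+b+c=0$. We abbreviate a word $(x,y,z)$ over $\F_4$ to $xyz$, and denote the
unit vectors by $e_1,e_2,e_3$. Our starting point is the linear code
\[
L=\{(x,y,z)\in\F_q^3\mid x+y+z=0\}.
\]
It has $q^2$ words, no two of which are adjacent. A word $u$ with coordinate sum
$s\neq0$ has exactly three neighbours in $L$, namely
\begin{equation}\label{nbrs}
u+se_1,\qquad u+se_2,\qquad u+se_3,
\end{equation}
and they are pairwise at distance two.

Let $T$ contain one element from each of the $q/4$ additive cosets of $\F_4$ in
$\F_q$, and put
\[
S=\{(\lambda a,\lambda b,\lambda c)\mid\lambda\in T\}\subseteq L .
\]
We call the sets $w+\F_4^3$, where $w\in S$, \emph{blocks}. If
$\lambda,\mu\in T$ are distinct, then $\lambda-\mu\notin\F_4$, and hence none of
$(\lambda-\mu)a$, $(\lambda-\mu)b$, $(\lambda-\mu)c$ is in $\F_4$. Therefore,
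\emph{words from different blocks differ in all three coordinates}. In each
block, we now remove four words of $L$ and add three words outside $L$.

\begin{definition}
Let $C=(L\setminus R)\cup A$, where
\[
R=S+\{000,\ 0aa,\ b0b,\ abc\}\qquad\text{and}\qquad A=S+\{00a,\ 00b,\ ab0\}.
\]
\end{definition}

The case $q=4$ is shown in Figure~\ref{fig}. Among the four removed words, the
only agreements are between $000$ and $0aa$ in the first coordinate and between
$000$ and $b0b$ in the second. Thus, the only pairs of words of $R$ at distance
two are
\begin{equation}\label{pairs}
w+\{000,\,0aa\}\qquad\text{and}\qquad w+\{000,\,b0b\}\qquad(w\in S).
\end{equation}
The first pair has the common neighbours $w+00a$ and $w+0a0$, and the second has
$w+00b$ and $w+b00$. All of these belong to the set
\[
W=C\cup R\cup\bigl(S+\{0a0,\ b00\}\bigr).
\]
We deal with the words of $W$ first.

\begin{figure}[ht]
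\centering
$\begin{array}{c|cccc}
 &0&a&b&c\\ \hline
0&\underline{0}&\underline{a}&b&c\\
a&a&0&\underline{c}&b\\
b&\underline{b}&c&0&a\\
c&c&b&a&0
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{c|cccc}
 &0&a&b&c\\ \hline
0&\underline{a},\underline{b}& &b&c\\
a&a&0&\underline{0}&b\\
b& &c&0&a\\
c&c&b&a&0
\end{array}$
\caption{The codes $L$ and $C$ for $q=4$ and $T=\{0\}$. An entry $z$ in row $x$
and column $y$ stands for the word $xyz$. The exchanged words are underlined.}
\label{fig}
\end{figure}

\begin{lemma}\label{local}
The $I$-sets of the words of $W$ are nonempty and pairwise distinct.
\end{lemma}
\begin{proof}
No edge joins two blocks, and $w+L=L$ for $w\in S$. Hence, we can find the
$I$-sets in the block $w+\F_4^3$ without regard to the other blocks, and we omit
the summand $w$ from the notation.

Every edge between two codewords has an end in $A$. By~\eqref{nbrs}, the
neighbours in $L\setminus R$ of the added words are $a0a$ for $00a$, then $0bb$
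for $00b$, and finally $aa0$ and $bb0$ for $ab0$. Therefore, the subgraph
induced by $C$ consists of isolated vertices and, in each block, the two paths
\[
a0a\;\text{---}\;00a\;\text{---}\;00b\;\text{---}\;0bb
\qquad\text{and}\qquad
aa0\;\text{---}\;ab0\;\text{---}\;bb0 .
\]
The $I$-set of a codeword is thus an isolated vertex, an end edge of a path, or
three consecutive vertices of a path, and different codewords give different
sets.

A word of $R$ has no neighbours in $L$, while $0a0$ and $b00$ have none in $A$.
Using~\eqref{nbrs} for the latter two, we get
\begin{align*}
I(000)&=\{00a,00b\}, & I(0aa)&=\{00a\}, & I(b0b)&=\{00b\},\\
I(abc)&=\{ab0\},     & I(0a0)&=\{aa0\}, & I(b00)&=\{bb0\}.
\end{align*}
These are the middle edge of the first path and five different single vertices
of the paths. None of them is the $I$-set of a codeword, and the claim follows.
\end{proof}

The next theorem handles all the remaining words at once and completes the proof
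of Theorem~\ref{main}.

\begin{theorem}
The code $C$ is identifying in $K_q^3$, and $|C|=q^2-\frac q4$.
\end{theorem}
\begin{proof}
We have $|C|=q^2-4\cdot\frac q4+3\cdot\frac q4=q^2-\frac q4$. By
Lemma~\ref{local}, it remains to show that the $I$-set of a word $u\notin W$ is
nonempty and differs from that of every other word.

Since $L\subseteq W$, the coordinate sum $s$ of $u$ is nonzero. At most one of
the three words~\eqref{nbrs} is in $R$, because the common neighbours of the
pairs~\eqref{pairs} lie in $W$. Hence, for some ordering $i,j,k$ of $1,2,3$, the
set $I(u)$ contains
\[
p=u+se_j\qquad\text{and}\qquad p'=u+se_k .
\]
Suppose that $I(v)=I(u)$ for a word $v\neq u$. By Observation~\ref{rectangle},
we have $v=u+se_j+se_k$ and
\begin{equation}\label{twins}
I(u)=I(v)=\{p,p'\}\subseteq L .
\end{equation}
As the characteristic is two, $v$ also has coordinate sum $s$. Thus, both
$u+se_i$ and $v+se_i$ belong to $L$. By~\eqref{twins}, they are not codewords,
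so they belong to $R$. Their difference is $se_j+se_k$, and hence they form one
of the pairs~\eqref{pairs}. For the first pair $se_i=a00$, and for the second
$se_i=0b0$. Both pairs contain $w$, so one of $u$ and $v$ equals $w+a00$ or
$w+0b0$. However, each of these two words is adjacent to the codeword $w+ab0$,
which is not in $L$. This contradicts~\eqref{twins}.
\end{proof}

\section{A lower bound for identification in $K_q^3$}\label{SecLower}

In this section, we return to the lower bound. We follow the plan of~\cite{JLL},
which extends that of~\cite{GW}: vertices that are not dominated within a layer
are charged to the corners of the code. The gain comes from making this charge by
a direct count of $I$-sets.

Let $q\geq2$ be any integer and let $C$ be any identifying code in $K_q^3$. As
in~\cite{JLL}, fixing two coordinates gives a \emph{pipe} and fixing one gives a
\emph{layer}. The set $N[v]$ is the union of the three pipes through $v$, and
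any two of these pipes lie in exactly one common layer.

\begin{definition}
A pipe is \emph{empty} if it contains no codewords and \emph{heavy} if it
contains at least two. A \emph{corner} is a codeword on at least two heavy
pipes. Let $h$ be the number of heavy pipes, $g$ the number of corners, and $X$
the set of vertices on two empty pipes.
\end{definition}

Since all $I$-sets are nonempty, no vertex is on three empty pipes. The
following lemma limits the size of $X$.

\begin{lemma}\label{count}
Every heavy pipe contains a corner, and $|X|\leq g+h$.
\end{lemma}
\begin{proof}
If a heavy pipe $P$ had no corner, then all its codewords would have the same
$I$-set $C\cap P$. For the second claim, let $v$ be a vertex of $X$ or a
codeword that is not a corner. Then $I(v)=C\cap P$ for some pipe $P$ through
$v$. Among the sets of this form, at most $|C|$ are singletons and $h$ are
larger. As $C$ is identifying, we get $|X|+(|C|-g)\leq|C|+h$.
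\end{proof}

We now estimate both sides of this inequality layer by layer.

\begin{theorem}
For every $q\geq2$, we have
\[
\gamma^{ID}(K_q^3)\geq q^2-\frac65q .
\]
\end{theorem}
\begin{proof}
Each of the $3q$ layers $D$ contains two classes of $q$ parallel pipes. We name
them the \emph{rows} and the \emph{columns} of $D$ in such a way that the number
$n_D$ of empty rows is at most the number of empty columns. An empty row and an
empty column meet in a vertex of $X$, and each vertex of $X$ arises in this way
in only one layer. Hence, $|X|\geq\sum_D n_D^2$.

For each layer $D$ and each heavy row $P$ of $D$, make a list consisting of $P$,
its $m=|C\cap P|$ codewords, and the $m$ columns of $D$ through them. Since
$m\geq2$, the list has $2m+1\leq5(m-1)$ items. If a corner lies on two heavy
pipes, then one of them is a row of their common layer, and the list of this row
contains the corner and both pipes. By Lemma~\ref{count}, every heavy pipe is
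therefore listed, as is every corner. The sum of $m-1$ over the nonempty rows of
$D$ is $|C\cap D|-(q-n_D)$, and every codeword lies in three layers. Thus,
\[
\sum_D n_D^2\;\leq\;|X|\;\leq\;g+h\;\leq\;5\sum_D\bigl(|C\cap D|-q+n_D\bigr)
\;=\;15\bigl(|C|-q^2\bigr)+5\sum_D n_D .
\]
Finally, $n(5-n)\leq6$ for every integer $n$, and so
\[
15\bigl(q^2-|C|\bigr)\leq\sum_D n_D(5-n_D)\leq18q . \qedhere
\]
\end{proof}

\end{document}
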